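# A direct proof of the boundedness criterion for convolution-type operators on the Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Li, Shen, Wick and Yan characterized the functions $\varphi$ for which the kernel $e^{z\cdot\bar w}\varphi(z-\bar w)$ defines a bounded operator on the Fock space. Their proof, and Thangavelu's shorter one, reduce the problem to the classification of translation-invariant operators on $L^2(\mathbb R^n)$. We prove the full theorem, including the norm formula, in about a page and without that classification. One identity for a product of two exponentials gives both the unitarity of the Bargmann transform and the diagonalization of the operator. Necessity then follows from a single test function.

## 1. The theorem and its earlier proofs

For $z,w\in\mathbb C^n$ write $z\cdot w=\sum_j z_jw_j$ and $z^2=z\cdot z$. Inner products are linear in the first variable. The Fock space $\mathscr F^2$ consists of the entire functions in $L^2(\mathbb C^n,\lambda)$, where $d\lambda(w)=\pi^{-n}e^{-|w|^2}dw$. For $\varphi\in\mathscr F^2$ put

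$$
S_\varphi F(z)=\int_{\mathbb C^n}F(w)\,e^{z\cdot\bar w}\,\varphi(z-\bar w)\,d\lambda(w). \tag{1}
$$

Zhu [10] asked, for $n=1$, when this operator is bounded. The answer in all dimensions is the following.

**Theorem** (Cao–Li–Shen–Wick–Yan [4, Theorem 1.1]). *Let $\varphi\in\mathscr F^2$. Then $S_\varphi$ is bounded on $\mathscr F^2$ if and only if there is an $m\in L^\infty(\mathbb R^n)$ such that*

$$
\varphi(z)=\Big(\frac2\pi\Big)^{n/2}\int_{\mathbb R^n}m(x)\,e^{-2(x-\frac i2z)^2}\,dx,\qquad z\in\mathbb C^n. \tag{2}
$$

*In that case $\|S_\varphi\|=\|m\|_\infty$.*

### Earlier proofs

The proof in [4] conjugates $S_\varphi$ by the Bargmann transform and shows that the result commutes with translations. It then invokes the *multiplier theorem*: every bounded operator on $L^2(\mathbb R^n)$ that commutes with translations is a Fourier multiplier with bounded symbol. Finally it transports the multiplier back to $\mathscr F^2$ and identifies the kernel.

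The shortest proof I know of is due to Thangavelu [8, §3.1]. It also obtains $m$ from the multiplier theorem, but it identifies the kernel more quickly, by applying the operator to reproducing kernels and using Hermite functions. Thangavelu also records that the Gauss–Bargmann transform $G$ turns a *bounded* $S_\varphi$ into multiplication by $G^{-1}\varphi$ [8, Theorem 1.2 and Remark 1.3].

Wick and Wu [9] had earlier used a version of $G$ to extend the theorem to Fock–Sobolev spaces; see also [3]. Bais, Maximenko and Venku Naidu [1] recover the theorem from the general description in [5] of translation-invariant operators on reproducing kernel Hilbert spaces.

### What is new

We reverse the order of the argument. We define $m=G^{-1}\varphi$ at the outset and compute $S_\varphi F(z)$ directly, without assuming that $S_\varphi$ or $m$ is bounded. The key observation is that **at real points $z$ this computation is valid for all $\varphi,F\in\mathscr F^2$**. Real points suffice to determine an entire function. Translation invariance and the multiplier theorem are therefore not needed.

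The ingredients are classical. Step 1 below is the usual coherent-state proof of Bargmann's theorem [2]. Identity (3) is the product rule for Wick exponentials (see [6, Chapter 3]), and (4) is familiar in white noise analysis as the symbol of a multiplication operator (see [7]). The contribution is the observation that they prove the whole theorem.

## 2. The proof

Let $d\gamma(x)=(2/\pi)^{n/2}e^{-2x^2}dx$. This is a probability measure on $\mathbb R^n$ with the same null sets as Lebesgue measure. We use three textbook facts.

* **Reproducing property.** $\mathscr F^2$ is a Hilbert space, and $F(z)=\langle F,K_z\rangle$, where $K_z(w)=e^{w\cdot\bar z}$.
* **Gaussian integral.** $\int e^{2ix\cdot z}\,d\gamma(x)=e^{-z^2/2}$ for all $z\in\mathbb C^n$.
* **Fourier uniqueness.** If $f\in L^1(\gamma)$ and $\int f(x)e^{2ix\cdot t}\,d\gamma(x)=0$ for all $t\in\mathbb R^n$, then $f=0$ a.e.

For $z\in\mathbb C^n$ and $f\in L^2(\gamma)$ define

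$$
e_z(x)=\exp\big(-2ix\cdot\bar z+\tfrac12\bar z^2\big),\qquad
Gf(z)=\langle f,e_z\rangle=\Big(\frac2\pi\Big)^{n/2}\int_{\mathbb R^n} f(x)\,e^{-2(x-\frac i2z)^2}dx .
$$

Each $e_z$ lies in $L^2(\gamma)$, and $e_z$ is bounded when $z$ is real. Formula (2) says that $\varphi=Gm$, and the Gaussian integral says that $G1=1$.

Since $\frac12z^2+\frac12\bar w^2=z\cdot\bar w+\frac12(z-\bar w)^2$, we have

$$
e_w\,\overline{e_z}=e^{z\cdot\bar w}\;\overline{e_{z-\bar w}} . \tag{3}
$$

Multiplying by any $m\in L^2(\gamma)$ and integrating gives

$$
\int m\,e_w\,\overline{e_z}\,d\gamma=e^{z\cdot\bar w}\,(Gm)(z-\bar w),\qquad z,w\in\mathbb C^n. \tag{4}
$$

**Step 1: $G$ is unitary from $L^2(\gamma)$ onto $\mathscr F^2$.**

With $m=1$, identity (4) reads

$$
\langle e_w,e_z\rangle=e^{z\cdot\bar w}=\langle K_w,K_z\rangle .
$$

The $e_z$ span a dense subspace of $L^2(\gamma)$ by Fourier uniqueness. The $K_z$ span a dense subspace of $\mathscr F^2$ by the reproducing property. Hence $e_z\mapsto K_z$ extends to a unitary operator $U:L^2(\gamma)\to\mathscr F^2$. It equals $G$, because $Uf(z)=\langle Uf,K_z\rangle=\langle f,e_z\rangle$.

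In particular, the given $\varphi\in\mathscr F^2$ equals $Gm$ for exactly one $m\in L^2(\gamma)$. Fix this $m$. We must show that $S_\varphi$ is bounded if and only if $m\in L^\infty$, and that the norms then agree.

**Step 2: computing $S_\varphi$.**

Suppose that $z$ is real or that $m\in L^\infty$. In either case $\bar m e_z\in L^2(\gamma)$, so (4) can be written as

$$
e^{z\cdot\bar w}\varphi(z-\bar w)=\langle e_w,\bar me_z\rangle=\overline{G(\bar me_z)(w)} .
$$

Thus (1) is an inner product of two elements of $\mathscr F^2$, and in particular it converges absolutely. By Step 1, for every $f\in L^2(\gamma)$,

$$
(S_\varphi Gf)(z)=\langle Gf,G(\bar me_z)\rangle=\langle f,\bar me_z\rangle=\int mf\,\overline{e_z}\,d\gamma . \tag{5}
$$

**Step 3: the two implications.**

If $m\in L^\infty$, then (5) holds for all $z$ and says that $S_\varphi Gf=G(mf)$. Since $G$ is unitary, $S_\varphi$ is bounded and $\|S_\varphi\|\le\|m\|_\infty$.

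Conversely, let $S_\varphi$ be bounded, with norm $C$, and let $E=\{x:|m(x)|>C\}$. Both $\mathbf 1_E$ and $m\mathbf 1_E$ lie in $L^2(\gamma)$. By (5), the entire functions $S_\varphi G\mathbf 1_E$ and $G(m\mathbf 1_E)$ agree on $\mathbb R^n$. They therefore have the same Taylor coefficients at $0$ and are equal. Hence

$$
\int_E|m|^2\,d\gamma=\|S_\varphi G\mathbf 1_E\|^2\le C^2\gamma(E).
$$

Since $|m|>C$ on $E$, this forces $\gamma(E)=0$. So $m\in L^\infty$ and $\|m\|_\infty\le\|S_\varphi\|$. The theorem is proved. $\blacksquare$

## 3. A complement: arbitrary symbols and domains

This section is not needed for the proof above. It describes $S_\varphi$ for every symbol, and it shows that the theorem does not depend on the domain on which $S_\varphi$ is first defined.

Let $\varphi=Gm$ with $m\in L^2(\gamma)$. By Step 2, $S_\varphi F$ is defined on $\mathbb R^n$ for every $F\in\mathscr F^2$.

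**Proposition.**

(a) *For $f,h\in L^2(\gamma)$, we have $S_\varphi Gf=Gh$ on $\mathbb R^n$ if and only if $h=mf$ a.e.*

(b) *Let $D$ be a dense subspace of $\mathscr F^2$ and let $C\ge0$. Suppose that for each $F\in D$ the function $S_\varphi F$ agrees on $\mathbb R^n$ with an element of $\mathscr F^2$ of norm at most $C\|F\|$. Then $\|m\|_\infty\le C$. Consequently (1) converges absolutely for all $F\in\mathscr F^2$ and all $z\in\mathbb C^n$, and it defines a bounded operator.*

*Proof.* (a) The function $mf-h$ lies in $L^1(\gamma)$. For real $t$, formula (5) gives

$$
(S_\varphi Gf)(t)-Gh(t)=e^{t^2/2}\int (mf-h)(x)\,e^{2ix\cdot t}\,d\gamma(x).
$$

Now apply Fourier uniqueness.

(b) By (a), $\|mf\|\le C\|f\|$ for all $f$ in the dense subspace $G^{-1}D$ of $L^2(\gamma)$. Let $E=\{|m|>C\}$, and choose $f_k\in G^{-1}D$ converging to $\mathbf 1_E$ both in norm and a.e. Fatou's lemma gives $\int_E|m|^2d\gamma\le C^2\gamma(E)$, so $\gamma(E)=0$. The last assertion follows from Steps 2 and 3. $\blacksquare$

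Part (b) covers the convention in which $S_\varphi$ is first defined on polynomials, or on the span of the $K_z$, and then extended by continuity.

Part (a) gives $S_\varphi$ a natural maximal domain: those $F$ for which $S_\varphi F|_{\mathbb R^n}$ extends to an element of $\mathscr F^2$. With this extension as its value, the operator is exactly $GM_mG^{-1}$, where $M_m$ is multiplication by $m$ on $\{f\in L^2(\gamma):mf\in L^2(\gamma)\}$. Such a multiplication operator is closed, densely defined and normal, with adjoint $M_{\bar m}$. So the normality and the adjoint formula proved in [4] for bounded $S_\varphi$ hold, in this sense, for every $\varphi\in\mathscr F^2$.

## 4. Comparison with the earlier proofs

| Ingredient | Cao et al. [4] | Thangavelu [8] | Section 2 |
|---|---|---|---|
| Multiplier theorem | quoted | quoted | not used |
| Commutation with translations | used | used | not used |
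| Fourier transform on $L^2$ and its relation to the Bargmann transform | used | used | not used |
| Unitarity of the Bargmann transform | quoted | from the Hermite basis | proved from (4) with $m=1$ |
| Identification of the kernel | iterated Gaussian integrals and a power series argument | Hermite generating function and the kernel representation of bounded operators | identity (4) again |

Thangavelu's computation is itself brief once its inputs are granted. The proof in Section 2 is of comparable length, but it proves the unitarity it needs and dispenses with the other inputs in the table.

In the earlier proofs, the multiplier theorem produces $m$, shows that the operator acts as multiplication by $m$, and shows that $m$ is bounded. Here $m$ is read off from $\varphi$, the action of the operator is the single line (5), and boundedness comes from testing on $G\mathbf 1_E$.

## References

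1. S. R. Bais, E. A. Maximenko and D. Venku Naidu, *Integral representation of translation-invariant operators on reproducing kernel Hilbert spaces*, arXiv:2504.18850.
2. V. Bargmann, *On a Hilbert space of analytic functions and an associated integral transform, Part I*, Comm. Pure Appl. Math. **14** (1961), 187–214.
3. G. Cao, L. He, J. Li and M. Shen, *Boundedness criterion for integral operators on the fractional Fock–Sobolev spaces*, arXiv:2101.03535.
4. G. Cao, J. Li, M. Shen, B. D. Wick and L. Yan, *A boundedness criterion for singular integral operators of convolution type on the Fock space*, Adv. Math. **363** (2020), 107001; arXiv:1907.00574.
5. C. Herrera-Yañez, E. A. Maximenko and G. Ramos-Vazquez, *Translation-invariant operators in reproducing kernel Hilbert spaces*, arXiv:2109.05879.
6. S. Janson, *Gaussian Hilbert Spaces*, Cambridge Tracts in Mathematics 129, Cambridge University Press, 1997.
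7. N. Obata, *White Noise Calculus and Fock Space*, Lecture Notes in Mathematics 1577, Springer, 1994.
8. S. Thangavelu, *Fourier multipliers and pseudo-differential operators on Fock–Sobolev spaces*, arXiv:2304.01087.
9. B. D. Wick and S. Wu, *Integral operators on Fock–Sobolev spaces via multipliers on Gauss–Sobolev spaces*, arXiv:2004.05231.
10. K. Zhu, *Singular integral operators on the Fock space*, Integral Equations Operator Theory **81** (2015), 451–454.
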